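\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\def\co{\colon\thinspace}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\wtV}{\widetilde V}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}

\DeclareMathOperator{\OB}{OB}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Open books, covering spaces and the Weinstein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a contact manifold of dimension at least five supported by an
open book whose Weinstein page embeds exactly into $V\times F$ or
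$V\times T^*Q$. Here $V$ is any Weinstein manifold, $F$ is a Weinstein
surface of any genus, and $Q$ is a closed manifold with infinite
fundamental group. We prove that, whatever the monodromy, every contact
form has a contractible periodic Reeb orbit. No rational curves in the
page or in a cap for it are needed. The main ingredient holds for every
page: in the absence of contractible orbits, the ranks of the two fixed
point Floer cohomologies of the monodromy differ by the total Betti
number of the binding.
\end{abstract}

\maketitle

\section{Introduction}

The Weinstein conjecture~\cite{wein79} predicts a periodic orbit for every
Reeb flow on a closed contact manifold. In dimension~$3$ it was proved by
Taubes~\cite{taub07}, after work of Hofer~\cite{hofe93} on overtwisted
structures and of Abbas--Cieliebak--Hofer~\cite{ach05} on planar open books.
In higher dimensions it is open. Since every closed contact manifold is
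supported by an open book~\cite{giro02}, one may ask which pages force
periodic orbits regardless of the monodromy.

D\"orner--Geiges--Zehmisch~\cite{dgz14} found contractible orbits when the
binding is a hypersurface of restricted contact type in a split Stein
manifold $V\times\C$, and in particular when the page is subcritical.
Acu~\cite{acu} and Acu--Moreno~\cite{acmo22} treated iterated planar
open books, and Moreno--Zhou~\cite{mozh} developed a general framework for
such arguments in rational symplectic field theory. These proofs start from
a family of genus zero holomorphic curves supplied by the page or by a cap
for it. The criteria of Klukas~\cite{kluk18} and
Colin--Honda--Tian~\cite{cht24} allow general pages but restrict the
monodromy.

In this paper we deal with arbitrary monodromies on pages that need not
supply any such curves. For pages contained in $V\times\C$, we show that the
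factor $\C$ can be replaced by an open surface of any genus, or by the
cotangent bundle of any closed manifold with infinite fundamental group, see
Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. For instance, the page
may be a product of two surfaces of high genus, or the cotangent disc bundle
of a hyperbolic manifold. To our knowledge, no result for arbitrary monodromy
was available for these pages.

The proof has two parts. If there is no contractible Reeb orbit, we count
holomorphic planes that run once around the binding. They show that the two
versions of the fixed point Floer cohomology of the monodromy have different
ranks (Theorem~\ref{thm:rank}). The same count gives a morphism between the
graph of the inverse monodromy and the diagonal. On a suitable covering space
this morphism is seen to induce isomorphisms, so the two ranks are equal.

Classes in fixed point Floer cohomology defined by counting sections go back
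to Seidel~\cite{seid01}. For surfaces, Baldwin--Ni--Sivek~\cite{bns}
characterise right-veering monodromies by a difference of Floer ranks, and
Theorem~\ref{thm:rank} may be read as a higher-dimensional right-veering
property. For an earlier use of covering spaces in Lagrangian Floer theory
see Damian~\cite{dami12}. We do not prove the Weinstein conjecture in
general; the limits of the method are explained at the end of
Section~\ref{section:examples}.

\section{The main theorem}
\label{section:main}

All cohomology groups have coefficients in $\Z_2$, and $\dim$ denotes their
total dimension.

Let $(\Sigma,\lambda)$ be a Liouville domain with connected boundary~$B$, and
let $\phi$ be a symplectomorphism supported in $\Int\Sigma$. After an isotopy
we may assume that $\phi^*\lambda-\lambda=dh$ with $h=0$ near~$B$. Giroux's
construction~\cite{giro02}, cf.~\cite[Section~7.3]{geig08}, yields a closed
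contact manifold $\OB(\Sigma,\phi)$ with page $\Sigma$, binding $B$ and
monodromy~$\phi$. Contact structures supported by open books arise in this
way, see \cite[Section~3]{dgz14}.

By a Liouville manifold $(V,\omega=d\lambda_V)$ we mean the completion of a
connected Liouville domain~$V_0$; Weinstein manifolds are likewise of finite
type. We write $r$ for the radial coordinate, so that
$V\setminus V_0=\{r>1\}$. A codimension~$0$ embedding $\Sigma\subset V$ is
\emph{exact} if $\lambda_V|_\Sigma-\lambda$ is exact.

Let $\wtV$ be the universal cover of $V$, and let $\wtV^-$ be the same
manifold with the opposite symplectic form. The quotient
\[ Y:=(\wtV^-\times\wtV)/\pi_1(V)\]
by the diagonal action is a covering space of $V^-\times V$. The diagonal of
$\wtV$ descends to a Lagrangian copy $\Delta\subset Y$ of~$V$.

\begin{defn}
The manifold $V$ has a \emph{movable diagonal} if for every compact set
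$K\subset Y$ some compactly supported Hamiltonian diffeomorphism of $Y$ maps
$\Delta$ into $Y\setminus K$.
\end{defn}

\begin{thm}
\label{thm:main}
Suppose that $\pi_1(B)\rightarrow\pi_1(\Sigma)$ is surjective, and that
$\Sigma$ embeds exactly into a Weinstein manifold with movable diagonal.
Then, for every monodromy~$\phi$, every contact form on $\OB(\Sigma,\phi)$
has a contractible periodic Reeb orbit.
\end{thm}

For a Weinstein page of dimension $\geq 4$, the boundary is connected and the
condition on fundamental groups is automatic. The examples in
Section~\ref{section:examples} therefore give the following.

\begin{cor}
\label{cor:main}
The conclusion of Theorem~\ref{thm:main} holds for every Weinstein domain
$\Sigma$ of dimension $\geq 4$ that embeds exactly into
\begin{itemize}
\item[(i)] $V_1\times F$, with $F$ any Weinstein manifold of dimension~$2$, or
\item[(ii)] $V_1\times T^*Q$, with $Q$ closed and $\pi_1(Q)$ infinite.
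\end{itemize}
Here $V_1$ is an arbitrary Weinstein manifold or a point.
\end{cor}

Given an exact embedding $\Sigma\subset V$, extend $\phi$ to $V$ by the
identity. Write $HF(\phi,\pm)$ for the fixed point Floer cohomology of the
composition of $\phi$ with the time-$1$ map of a Hamiltonian equal to
$\pm\varepsilon r+\mathrm{const}$ at infinity, where $\varepsilon>0$ is
smaller than every Reeb period on~$\partial V_0$,
see~\cite{seid01,ulja17,mcle19}. We use the convention
$i_{X_H}\omega=-dH$, so the sign $+$ means a push in the Reeb direction.
These groups are finite-dimensional and invariant under compactly supported
Hamiltonian isotopies of~$\phi$. The group $HF(\phi^{-1},\pm)$ is dual to
$HF(\phi,\mp)$.

In the next theorem $V$ is the completion of $\Sigma$, and no further
assumption is made on the page.

\begin{thm}
\label{thm:rank}
If some contact form on $\OB(\Sigma,\phi)$ has no contractible periodic Reeb
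orbit, then
\[ \dim HF(\phi,-)=\dim HF(\phi,+)+\dim H^*(B).\]
\end{thm}

\section{A cobordism with a fibred end}
\label{section:cobordism}

In this section and the next, $\Sigma\subset V$ is an exact embedding into any
Liouville manifold, and $\alpha$ is a contact form on $M:=\OB(\Sigma,\phi)$
without contractible periodic Reeb orbits. We put $\psi:=\phi^{-1}$.

\subsection{The manifold $E$}
The following is an exact version of the cobordism in
\cite[Section~4]{dgz14}, with $V\setminus\Sigma$ in the role of the cap.

Enlarge $V_0$ so that $\Sigma\subset\Int V_0$. Extend $\lambda$ to $V$ as
$\lambda_V+df$, with $f$ supported in $\Int V_0$. Let
$\Sigma'\subset\Int V_0$ be obtained from $\Sigma$ by adding a small Liouville
collar. The form $\omega$ descends to the mapping torus
\[ P:=(V\times\R)/(x,t+1)\sim(\phi(x),t).\]
There it has the primitive $\lambda_P=\lambda+d(\beta(t)h)$, $t\in[0,1]$,
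where $\beta=0$ near $t=0$ and $\beta=1$ near $t=1$.

Glue $P\times(0,\infty)$ to $(V\setminus\Sigma)\times\C$ by
$z=\sqrt{\rho/\pi}\,\rme^{2\pi\rmi t}$, where $\rho$ is the coordinate on
$(0,\infty)$. On the resulting manifold,
\[ \Lambda:=\lambda_P+\rho\,dt\]
is a Liouville form. The $\rho$-component of its Liouville vector field is
$\rho+\beta'(t)h$. Hence, for $a$ large, the boundary of the region
$\{x\in\Sigma',\ \rho\leq a\}$, with the corner rounded, is a closed
hypersurface of contact type. It consists of a mapping torus of the page and a
copy of $B\times D^2$, and $\Lambda$ induces on it the contact form of
Giroux's construction. So it is a copy of~$M$.

Remove the inside of this hypersurface and attach a negative
half-symplectisation of~$M$. We call the result $(E,\Lambda)$. It projects to
$\C$ on the subset
\[ E':=\{\rho>a\}\cup\bigl((V\setminus\Sigma')\times\C\bigr).\]
The submanifold $(V\setminus\Sigma')\times\{0\}$ continues into the negative
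end as a cylinder over the binding. This gives a properly embedded submanifold
$C\subset E$, homotopy equivalent to $V\setminus\Sigma'$.

We can make the construction small. The time-$(\log\tau)$ Liouville flow of
$\lambda_V$, $\tau\leq 1$, maps $V_0$ into itself. Transporting $\Sigma$,
$\Sigma'$, $\phi$ and $\tau\lambda$ by this flow multiplies $h$ and $a$
by~$\tau$. It changes neither the contact manifold $M$ nor the groups
$HF(\psi,\pm)$. We say that the construction has \emph{size less than
$\delta$} if $a<\delta$ and $|h|<\delta$. This can be arranged for any
$\delta>0$, with $V_0$ fixed. We always take $\delta<1/2$.

\subsection{Wells}
\label{section:wells}
A smooth function $H_0\co V\rightarrow[0,\infty)$ will be called a
\emph{well} if
\begin{itemize}
\item[(w-i)] $H_0$ equals a positive constant on $V_0$,
\item[(w-ii)] $H_0$ is linear in $r$ with positive slope at infinity,
\item[(w-iii)] the zero set of $H_0$ is a non-empty Morse--Bott minimum.
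\end{itemize}
Choose $c>0$ such that $(0,4c]$ consists of regular values, and put
$U:=\{H_0<4c\}$. This is a tubular neighbourhood of the zero set, disjoint
from~$V_0$. We always assume that $H_0$ and $c$ have been multiplied by a
small positive constant. Then $H_0$ is $C^2$-small on $U$, and all its
$1$-periodic orbits are constant.

Let $H\co P\rightarrow[0,\infty)$ be a small compactly supported perturbation
of $H_0$ of the following kind. On $U$ it is a generic $t$-independent Morse
function, equal to $H_0$ on $\{c/2\leq H_0\leq 4c\}$, whose critical values are
less than a small number $\eta<c$. If the zero set of $H_0$ is finite, we keep
$H=H_0$ on~$U$. Outside $U$ the perturbation may depend on~$t$, and it is
chosen generically.

Let $\chi(\rho)$ be non-decreasing, with $\chi=0$ for $\rho\leq 1$ and
$\chi=1$ for $\rho\geq 2$. Set $\Lambda_H:=\Lambda+\chi H\,dt$. Since
$H\geq 0$, this is a Liouville form on $E$; indeed, on $E'$ we have
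\begin{equation}
\label{eqn:form}
d\Lambda_H=(\omega+\chi\,dH\wedge dt)+(1+\chi'H)\,d\rho\wedge dt.
\end{equation}
The end $\{\rho\geq 2\}$ is cylindrical over the stable Hamiltonian structure
$(\omega+dH\wedge dt,dt)$ on~$P$. Its closed orbits $x$ of period~$1$,
traversed backwards, correspond to the fixed points of the symplectomorphism
$g$ obtained by perturbing $\psi$ with the flow of~$H$. They are
non-degenerate, and they generate a Floer complex $CF$ computing
$HF(\psi,+)$. The coefficient of $x'$ in the differential of $x$ counts
holomorphic cylinders in $\R\times P$ with negative end $x$ and positive
end~$x'$. The differential increases the action
\[ \A(x):=\int_x(\lambda_P+H\,dt).\]

The generators in $U$ are the critical points of $H$, and for them
$\A=H\in[0,\eta)$. Every other generator is close either to a critical point
of $H_0$ outside $U\cup V_0$, or to a fixed point of $\psi$ in~$V_0$. If the
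size is less than $c/2$ and the perturbation is small, its action exceeds~$3c$.
Thus the generators in $U$ span a quotient complex $CF_U$ of~$CF$.

\subsection{The almost complex structure on $E$}
After multiplying $\alpha$ by a small constant, we can realise it as the form
induced by $\Lambda$ on a graph in the negative end of~$E$. Let
$T:=1+\max\A$. By the Arzel\`a--Ascoli theorem, a contact form $\alpha'$
sufficiently $C^\infty$-close to $\alpha$ has no contractible Reeb orbit of
period $\leq T$. Fix a non-degenerate such $\alpha'$, and regard the negative
end as cylindrical over~$\alpha'$.

Fix an $\omega$-compatible almost complex structure $J_V$ on $V$, of contact
type on $\{r\geq 1\}$. We choose $J$ on $E$ compatible with $d\Lambda_H$ and
subject to the following conditions.
\begin{itemize}
\item[(J1)] On $E'$ the projection to $\C$ is holomorphic, and $J$ preserves
the symplectic complement of the fibres. For large $\rho$ it is invariant under
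dilations of~$\C$.
\item[(J2)] Along the fibres, $J$ equals $J_V$ on $U$ and for large~$r$.
\item[(J3)] On the negative end, $J$ is cylindrical and adapted to~$\alpha'$.
\end{itemize}
Apart from this, $J$ is generic.

\section{Holomorphic planes}
\label{section:planes}

By a \emph{plane} we mean a finite energy $J$-holomorphic map
$u\co\C\rightarrow E$ that is positively asymptotic to a generator $x$ of~$CF$.

\subsection{Energy and compactness}
Over $\{\rho>a\}$, the projection of a plane to $\C$ is holomorphic, proper and
of degree one. So this part of $u$ is the graph of a section~$v$, and in
particular $u$ is simple. In the coordinates $z=\rme^{2\pi(s+\rmi t)}$, the
section satisfies
\[ \partial_sv+J(\partial_tv+\chi X_H)=0.\]
Suppose the size is less than $\delta$, and let $D\subset\C$ be the compact disc
complementary to $u^{-1}(\{\rho>\delta\})$. Stokes's theorem
and~\eqref{eqn:form} give
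\begin{equation}
\label{eqn:energy}
\int_Du^*d\Lambda+\int_{\{\rho\geq\delta\}}|\partial_sv|^2\,ds\,dt
+\int\chi'(\rho)H(v)\,d\rho\,dt=\delta+\A(x).
\end{equation}
All three terms on the left are non-negative.

\begin{lem}
\label{lem:compact}
The space of planes modulo reparametrisation is compact up to the breaking off
of Floer cylinders at the positive end.
\end{lem}

\begin{proof}
The maximum principle applies to $r\circ u$ where $r$ is large. Over
$\{\rho<1\}$ this is because $J$ is split; over $\{\rho>a\}$ it is the maximum
principle for a monotone Floer continuation equation. So $r\circ u$ is
uniformly bounded, and by~\eqref{eqn:energy} the compactness theorem of
symplectic field theory~\cite{behwz03} applies.

A limit building has genus zero and a single end. There are no sphere bubbles,
by exactness. The levels in $\R\times P$ have degree one over the cylinder, so
they are Floer cylinders. Suppose there is a level in $\R\times M$. The
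components of the building form a tree, so one of them, other than the
component carrying the orbit in $P$, has exactly one puncture and lies in $E$
or in $\R\times M$. By Stokes's theorem this puncture is positive. The component
is therefore a finite energy plane in $\R\times M$, and its asymptotic orbit is
contractible in~$M$. Again by Stokes's theorem, its period is at most
$\delta+\A(x)\leq T$. This contradicts the choice of~$\alpha'$.
\end{proof}

\subsection{Curves of small energy}
The next lemma is a crossing energy estimate of a familiar type,
cf.~\cite{ushe09}. We give the proof because the constant must not depend on the
size of the construction.

\begin{lem}
\label{lem:confine}
There is a constant $\hbar>0$, depending only on $H_0$, $c$, $\chi$ and $J_V$,
with the following property. If the size is less than $\delta$, and
$\delta+\eta<\hbar$, then every plane asymptotic to a generator in $U$ is
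contained in $U\times\C$, and every Floer cylinder between two such generators
stays in~$U$.
\end{lem}

\begin{proof}
Let $b\co V\rightarrow[0,1]$ be a non-decreasing function of $H_0$ with $b=0$
on $\{H_0\leq c\}$ and $\{b<1\}=\{H_0<3c\}$. It descends to~$P$. Since
$db(X_H)=0$, we have
\begin{equation}
\label{eqn:gradient}
|\nabla(b\circ v)|\leq C_1|\partial_sv|.
\end{equation}
Here and below, constants depend only on the data listed in the lemma.
By~\eqref{eqn:energy}, the energy of $v$ is less than~$\hbar$.

We first claim that, for suitable $\ell$ and $\hbar$, the oscillation of
$b\circ v$ is less than $1/10$ on every disc of radius $\ell$ in the
$(s,t)$-cylinder with centre in $\{\rho\geq 1\}$. Otherwise the graph of $v$
over such a disc passes through the centres of at least $C_2/\ell$ disjoint
balls of radius $\ell$ lying over $\{c/2\leq H_0\leq 4c\}$. By the
monotonicity lemma, the area of the graph in these balls is at least
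$C_3\ell$. But this part of the graph lies over a disc of radius $2\ell$, so
its area is at most $C_4(\ell^2+\hbar)$. For $\ell$ small and
$\hbar\leq\ell^2$ this is a contradiction.

The flow of $H_0$ has no $1$-periodic orbit in the compact invariant set
$\{1/4\leq b\leq 3/4\}$. Hence every loop $\gamma$ that meets this set satisfies
$\int|\dot\gamma+X_H|^2\,dt\geq C_5>0$. If $b\circ v$ took the value $1/2$ on
$\{\rho\geq 2\}$, the claim would show that the energy is at least $C_5\ell$.
For $\hbar<C_5\ell$ we conclude that $b\circ v<1/2$ on $\{\rho\geq 2\}$, since
$b\circ v=0$ near the puncture. The same reasoning proves the assertion about
cylinders.

On the annulus $\{1\leq\rho\leq 3\}$, the function $b\circ v$ is $L^2$-close
to a constant, by~\eqref{eqn:gradient} and the Poincar\'e inequality. By the
claim, it differs from that constant by less than $1/5$ everywhere, provided
$\hbar$ is small. So $H_0\circ v<3c$ on $\{\rho\geq 1\}$.

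The rest of $u$ is a disc with boundary in $\{H_0<3c\}\times\C$. The part of
this disc in $U\times\C$ projects to a $J_V$-holomorphic curve in $U$, of area
less than $\hbar$ by~\eqref{eqn:energy}. If the disc left $U\times\C$, this curve
would pass through $\{H_0=7c/2\}$. For small $\hbar$ the monotonicity lemma rules
this out.
\end{proof}

Thus the curves in Lemma~\ref{lem:confine} solve the equations for the
$C^2$-small autonomous Hamiltonian $H|_U$ and the fixed structure~$J_V$. As in
the usual identification of Floer with Morse
cohomology~\cite{saze92,pss96}, they are independent of $t$ and regular. The
cylinders are gradient lines. The planes asymptotic to $x$ are graphs of
reparametrised gradient half-lines, and their values at $z=0$ parametrise the
descending manifold of~$x$. In particular, $CF_U$ is the Morse cochain complex
of $H|_U$, and the quotient map induces a homomorphism
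\[ \res\co HF(\psi,+)\longrightarrow H^*(U).\]
All other planes are regular by the generic choice of $J$ and~$H$.

\subsection{Cocycles from planes}

\begin{prop}
\label{prop:res}
For any well $H_0$, and for $\eta$ and the size sufficiently small, the image
of $\res$ contains the image of the restriction map
$H^*(V\setminus\Sigma')\rightarrow H^*(U)$.
\end{prop}

\begin{proof}
Given $\zeta\in H^*(V\setminus\Sigma')\cong H^*(C)$, represent its Poincar\'e
dual by a proper map $j\co Z\rightarrow C\subset E$ from a manifold without
boundary. The image may run out along the negative end of~$E$. Perturb $j$,
keeping it inside $C$ over $U$, so that it is transverse to the evaluation maps
of planes. Consider the space
\[ \mathcal M(x,Z):=\bigl\{(u,w,p)\co u\ \text{a plane asymptotic to}\ x,\;
w\in\C,\; p\in Z,\; u(w)=j(p)\bigr\}/\mathrm{Aut}(\C).\]
By Lemma~\ref{lem:compact}, the planes meet only a compact part of~$j(Z)$, and
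the marked point cannot escape into a Floer cylinder. So the $0$-dimensional
part $\mathcal M^0(x,Z)$ is finite. The ends of the $1$-dimensional part
correspond, by gluing, to pairs consisting of an element of some
$\mathcal M^0(x',Z)$ and a rigid Floer cylinder from $x'$ to~$x$. Hence
\[ \sigma_\zeta:=\sum_x\#\mathcal M^0(x,Z)\cdot x\]
is a cocycle. For $x\in U$, the coefficient of $x$ is the intersection number
of $Z$ with the descending manifold of~$x$. This means that
$\res[\sigma_\zeta]=\zeta|_U$.
\end{proof}

\subsection{The difference of ranks}
The Floer complex splits according to the homotopy classes of sections of
$P\rightarrow S^1$. Write $HF_0(\psi,\pm)$ for the summand belonging to the
constant sections through the connected set $V\setminus\Sigma$. The map $\res$
vanishes on all other summands.

\begin{prop}
\label{prop:strict}
We have $\dim HF_0(\psi,+)>\dim HF_0(\psi,-)$.
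\end{prop}

\begin{proof}
Take a well $H_0$ that is a function of $r$ outside $V_0$, decreasing on
$[1,2]$ and increasing on $[2,\infty)$. Then $U\simeq\partial V_0$. We may
arrange that $H_0$ is linear with small negative slope near a level
$\{r=r_1\}$, $r_1<2$, on which $H_0=2c$.

The kernel of $CF\rightarrow CF_U$ is spanned by the generators in
$\{r<r_1\}$. Floer cylinders between them stay in $\{r\leq r_1\}$ by the
integrated maximum principle~\cite[Lemma~7.2]{abse10}. So this kernel is also
the Floer complex of the Hamiltonian that continues linearly beyond~$r_1$. We
obtain an exact triangle
\[ HF(\psi,-)\longrightarrow HF(\psi,+)\stackrel{\res}{\longrightarrow}
H^*(\partial V_0)\longrightarrow HF(\psi,-).\]
It follows that
\begin{equation}
\label{eqn:rank}
\dim HF(\psi,+)-\dim HF(\psi,-)=2\rank(\res)-\dim H^*(\partial V_0),
\end{equation}
and the same formula holds for~$HF_0$.

By Poincar\'e--Lefschetz duality, the image $I$ of
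$H^*(V_0)\rightarrow H^*(\partial V_0)$ has half the dimension of
$H^*(\partial V_0)$. By Proposition~\ref{prop:res}, the image of $\res$
contains~$I$. It also contains the class dual to a point of $\partial V_0$,
because this point can be joined to $\partial\Sigma'$ by an arc. That class
evaluates non-trivially on $[\partial V_0]$, so it does not lie in~$I$. The
right-hand side of~\eqref{eqn:rank} is therefore positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
If $V$ is the completion of $\Sigma$, then $V\setminus\Sigma'$ is a collar over
$\partial V_0\cong B$. By Proposition~\ref{prop:res}, the map $\res$
in~\eqref{eq:dummy} is surjective.\makeatletter\def\@currentlabel{\ref{eqn:rank}}\makeatother\label{eq:dummy}
So $\dim HF(\psi,+)-\dim HF(\psi,-)=\dim H^*(B)$, and the theorem follows by
duality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{section:proof}

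Let $V$ be a Weinstein manifold with movable diagonal containing~$\Sigma$.
Assume that $M$ carries a contact form without contractible periodic Reeb
orbits, so that Section~\ref{section:planes} applies. We are going to show that
\begin{equation}
\label{eqn:equal}
\dim HF_0(\psi,+)=\dim H^*(V_0)=\dim HF_0(\psi,-),
\end{equation}
which contradicts Proposition~\ref{prop:strict}.

\subsection{Lifting the monodromy}
Since $\pi_1(B)\rightarrow\pi_1(\Sigma)$ is surjective, so is
$\pi_1(V\setminus\Sigma)\rightarrow\pi_1(V)$, by the Seifert--van Kampen
theorem. The preimage of $V\setminus\Sigma$ in $\wtV$ is therefore connected.
Hence $\psi$ has a lift $\tilde\psi$ equal to the identity on this entire
preimage, and this lift commutes with all deck transformations.

Hamiltonian isotopies lift canonically. So every composition $g$ of
Hamiltonian diffeomorphisms and copies of $\psi$ has a preferred equivariant
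lift, whose graph descends to an exact Lagrangian submanifold $G_g\subset Y$.
The points of $G_g\cap\Delta$ are precisely the fixed points of $g$ that
generate the summand~$HF_0$.

\begin{lem}
\label{lem:K}
There is a compact set $K\subset Y$ whose interior contains the part of
$\Delta$ over $V_0$ and, for all $\tau\in(0,1]$, the part of $G_{\psi_\tau}$
over~$V_0$. Here $\psi_\tau$ is the conjugate of $\psi$ by the
time-$(\log\tau)$ Liouville flow of~$\lambda_V$.
\end{lem}

\begin{proof}
The Liouville vector field is gradient-like for a Morse function~$m$. On $V_0$,
the norm $|dm|$ is bounded below by a multiple of the square root of the
distance from the value of $m$ to the set of critical values. Parametrising a
trajectory by $m$, we see that backward trajectories in $V_0$ have uniformly
bounded length.

Lift a Riemannian metric to~$\wtV$. The distance from $x$ to $\tilde\psi(x)$ is
bounded, since $\tilde\psi$ is equivariant and $\psi$ has compact support. The
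lifted backward flow moves both points by a bounded amount. So the distance
from $x$ to $\tilde\psi_\tau(x)$ is at most a constant $R$ independent of $x$
and~$\tau$. The pairs of points over $V_0$ at distance $\leq R$ form a compact
subset of~$Y$, and we take $K$ to be a compact neighbourhood of it.
\end{proof}

\subsection{Floer cohomology in $Y$}
We use Lagrangian Floer cohomology in its standard exact
form~\cite{seid08}, for Lagrangians in $Y$ that are conical and pairwise
disjoint outside a compact set. Away from a compact set, the almost complex
structures are pulled back from $V^-\times V$ and are of contact type at
infinity. The maximum principle confines the projections of holomorphic strips
and triangles to a compact subset of $V^-\times V$. Over this subset $Y$ has
bounded geometry, so Gromov--Floer compactness holds. The resulting groups are
invariant under compactly supported Hamiltonian isotopies.

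For graphs, the usual identification of fixed point Floer cohomology with
Lagrangian Floer cohomology reads
\[ HF(G_g,G_k)\cong HF_0(k^{-1}g).\]
For $k=\mathrm{id}$ it identifies generators and respects the action filtration.
The action of an intersection point is the difference of the values of
primitives of the Liouville form on the two Lagrangians. In our conventions,
the area of a triangle contributing to the product
\[ \mu\co CF(L_1,L_2)\otimes CF(L_0,L_1)\longrightarrow CF(L_0,L_2)\]
is the action of the output minus the sum of the actions of the inputs.

\subsection{The test Lagrangian}
Fix a sign $\pm$, and choose $\varepsilon>0$ such that $2\varepsilon$ is smaller
than every Reeb period on~$\partial V_0$. By hypothesis, there is a compactly
supported Hamiltonian diffeomorphism $\Phi$ of $Y$ with
$\Phi(\Delta)\cap K=\emptyset$.

Let $k$ be the time-$1$ map of a function of $r$ that has slope
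$\pm\varepsilon$ at infinity and vanishes on a very large compact set. Then
$G_{k^{-1}}$ differs from $\Delta$ only outside $K$ and the support of~$\Phi$.
Let $L$ be a small compactly supported Hamiltonian perturbation of
$\Phi(G_{k^{-1}})$ that is transverse to~$\Delta$. We have $L\cap K=\emptyset$.

The group $HF(\Delta,L)$ is isomorphic to $H^*(V_0)$ or to
$H^*(V_0,\partial V_0)$, according to the sign. In either case
\begin{equation}
\label{eqn:delta}
\dim HF(\Delta,L)=\dim H^*(V_0).
\end{equation}
The intersection $\Delta\cap L$ is a non-empty finite set
$\{y_1,\ldots,y_q\}$. Under the identification $\Delta\cong V$, these points lie
outside~$V_0$.

Choose a well $H_0$ whose zero set is $\{y_1,\ldots,y_q\}$. Make it so small
that its slope at infinity is less than $\varepsilon$, and that the graphs of its
time-$t$ maps, $t\in[0,1]$, meet $L$ transversely and only in the
points~$y_i$. Only now do we choose the size of the construction, small enough
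for Proposition~\ref{prop:res} to apply to this well. Finally, let $g$ be the
perturbation of $\psi$ from Section~\ref{section:wells}, with $H$ sufficiently
close to~$H_0$.

The part of $G_g$ over $V_0$ lies in $K$, by Lemma~\ref{lem:K}. Consequently
\[ G_g\cap L=\Delta\cap L=\{y_1,\ldots,y_q\},\qquad
HF(G_g,L)\cong HF_0(\psi,\pm).\]
Each $y_i$ is also a generator of $CF(G_g,\Delta)$; in this role we denote it
by~$p_i$. We have $\A(p_i)=0$, and all other generators of $CF(G_g,\Delta)$ have
positive action. Since actions add at a triple intersection point, $y_i$ has the
same action $\A(y_i)$ in $CF(\Delta,L)$ and in $CF(G_g,L)$.

\subsection{The conclusion of the argument}
The set $U$ is a union of balls around the points $p_i$, and the unit of
$H^*(U)$ is represented by $p_1+\cdots+p_q$. Apply Proposition~\ref{prop:res} to
$\zeta=1$, and take the component in the summand~$HF_0$. This gives a cocycle
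\[ \sigma=p_1+\cdots+p_q+(\text{generators of positive action})
\in CF(G_g,\Delta).\]

\begin{lem}
\label{lem:iso}
The chain map $\mu(\,\cdot\,,\sigma)\co CF(\Delta,L)\rightarrow CF(G_g,L)$ is
an isomorphism.
\end{lem}

\begin{proof}
A triangle with inputs $y_i$ and $x$ and output $y_j$ has area
$\A(y_j)-\A(y_i)-\A(x)$. As $\A(x)\geq 0$, it follows that
$\A(y_j)\geq\A(y_i)$. In the case of equality the triangle is constant, so $j=i$
and $x=p_i$.

Consider the constant triangle at~$y_i$. The tangent space of $G_g$ is obtained
from that of $\Delta$ by the flow of a small quadratic Hamiltonian that is
positive definite on~$T_{y_i}\Delta$, and it stays transverse to $T_{y_i}L$
throughout. So $p_i$ has local degree zero, and $y_i$ has the same local degree
in both complexes. The triangle therefore has index zero. An element of the
kernel of its linearised operator is a finite energy holomorphic triangle in a
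symplectic vector space with boundary on linear Lagrangian subspaces, so it
vanishes by Stokes's theorem. The constant triangle is thus regular and counts
once. We conclude that
\[ \mu(y_i,\sigma)=y_i+(\text{generators of strictly greater action}).\]
With the generators ordered by action, the map is triangular with ones on the
diagonal.
\end{proof}

By Lemma~\ref{lem:iso} and~\eqref{eqn:delta}, we have
$\dim HF_0(\psi,\pm)=\dim H^*(V_0)$ for either sign. This
is~\eqref{eqn:equal}, and the proof of Theorem~\ref{thm:main} is
complete.\qed

\section{Examples}
\label{section:examples}

Examples (1) to (3) prove Corollary~\ref{cor:main}. Observe that moving
$\Delta$ off a compact set $K$ is equivalent to moving $K$ off~$\Delta$. For the
latter, any Hamiltonian isotopy can be cut off to have compact support.

\vspace{1mm}

(1) \emph{Every Weinstein surface $F$ has a movable diagonal.}
By the non-compact version of Moser's theorem~\cite{grsh79}, $F$ is
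symplectomorphic to a hyperbolic surface $\Hyp/\pi_1(F)$ all of whose ends have
infinite area. Realise $\Hyp$ as a sheet of the hyperboloid in
$\mathfrak{sl}_2(\R)^*\cong\R^{2,1}$. The moment map of the diagonal action of
$\mathrm{PSL}_2(\R)$ on $\Hyp^-\times\Hyp$ is $(x,y)\mapsto y-x$. The moment map
of $T^*\Hyp$ identifies the fibre over $m$ with $m^\perp\subset\R^{2,1}$.

Send $(x,y)$ to $(m,y-x)$, where $m$ is the midpoint of $x$ and~$y$. This is an
equivariant diffeomorphism $\Hyp^-\times\Hyp\rightarrow T^*\Hyp$, with inverse
\[ (m,\xi)\longmapsto(\kappa m-\xi/2,\;\kappa m+\xi/2),\qquad
\kappa=\sqrt{1+|\xi|^2/4}.\]
It intertwines the moment maps, so the two symplectic forms agree whenever one
argument is tangent to an orbit. Off the diagonal the orbits have codimension
one, hence the forms agree everywhere.

It follows that $Y\cong T^*F$, with $\Delta$ corresponding to the zero section.
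Since $F$ is an open manifold, there is a compactly supported function $f$ on $F$
without critical points on the projection of a given compact set
$K\subset T^*F$. Translation by a large multiple of $df$ moves $K$ off the zero
section.

\vspace{1mm}

(2) \emph{If $Q$ is closed and $\pi_1(Q)$ is infinite, then $T^*Q$ has a movable
diagonal.} Here $Y\cong T^*N$, where
$N=(\widetilde Q\times\widetilde Q)/\pi_1(Q)$ is connected and non-compact, and
$\Delta$ is the conormal bundle of the diagonal $Q\subset N$. A compact set
$K\subset Y$ lies in a disc bundle over a compact, connected, codimension~$0$
submanifold $N_0\subset N$ with non-empty boundary.

The manifold $N_0$ has a spine $S$ of dimension less than $\dim N$. Regarded as
a subset of the zero section, $S$ is disjoined from $\Delta$ by a generic small
Hamiltonian perturbation, for reasons of dimension. An isotopy of $N$ compresses
$N_0$ into an arbitrarily small neighbourhood of~$S$, and its cotangent lift is
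Hamiltonian. So some Hamiltonian diffeomorphism moves $N_0$, and with it a thin
disc bundle over $N_0$, off~$\Delta$. Fibrewise dilations preserve $\Delta$, and
conjugating by a large dilation we obtain a Hamiltonian diffeomorphism that moves
$K$ off~$\Delta$.

\vspace{1mm}

(3) \emph{If $V_2$ has a movable diagonal, then so does $V=V_1\times V_2$.}
There is a projection $p\co Y\rightarrow Y_2$ to the corresponding space for
$V_2$, and it maps $\Delta$ into the diagonal~$\Delta_2$. Take a Hamiltonian on
$Y_2$ that moves $p(K)$ off $\Delta_2$, and pull it back to~$Y$. Its flow covers
the flow on $Y_2$, so it moves $K$ off~$\Delta$.

The same argument applies to a flat bundle
$V=(V_1\times\widetilde V_2)/\pi_1(V_2)$, where $\pi_1(V_2)$ acts on $V_1$ by
arbitrary symplectomorphisms. So the products in Corollary~\ref{cor:main} may be
replaced by any Weinstein manifold that is symplectomorphic to a flat symplectic
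bundle over $F$ or~$T^*Q$.

\vspace{1mm}

(4) For $F=\C$, Corollary~\ref{cor:main} recovers the result of~\cite{dgz14} for
subcritical pages. The main theorem of that paper makes an assumption on the
binding only, and in that generality it is not a special case of ours.

At the other extreme, let $\Sigma$ be the cotangent disc bundle of a closed
hyperbolic manifold $Q$ of dimension $\geq 3$. The geodesic flow on the binding
has no contractible periodic orbit. By a theorem of Viterbo and Eliashberg,
see~\cite[Section~1.7]{egh00}, $Q$ is not a Lagrangian submanifold of any
uniruled symplectic manifold. So the page has no uniruled cap from which a
family of holomorphic spheres could be started. Nevertheless, every Reeb flow on
every $\OB(\Sigma,\phi)$ has a contractible periodic orbit.

\vspace{1mm}

(5) The results also restrict the open books of contact manifolds that do carry
a Reeb flow without contractible periodic orbits, such as unit cotangent bundles
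of closed manifolds of non-positive curvature. In dimension $\geq 5$, no
Weinstein page of such a manifold embeds exactly into $V_1\times F$, or into
$V_1\times T^*Q$ with $\pi_1(Q)$ infinite. Moreover, each of its monodromies
satisfies the rank formula of Theorem~\ref{thm:rank}. Any counterexample to the
Weinstein conjecture would be subject to both restrictions.

\vspace{1mm}

(6) The converse of Theorem~\ref{thm:rank} fails. For the right-handed Dehn twist
$\phi$ of $T^*S^n$ one has $HF(\phi,+)=0$, see~\cite{mcle19}. By the exact
triangle in the proof of Proposition~\ref{prop:strict}, the rank formula holds,
although $\OB(\Sigma,\phi)$ is the standard contact sphere. So the rank formula
alone cannot decide the Weinstein conjecture for pages that contain Lagrangian
spheres.

\begin{thebibliography}{99}

\bibitem{ach05}
\textsc{C. Abbas, K. Cieliebak and H. Hofer},
The Weinstein conjecture for planar contact structures in dimension three,
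\textit{Comment. Math. Helv.} \textbf{80} (2005), 771--793.

\bibitem{abse10}
\textsc{M. Abouzaid and P. Seidel},
An open string analogue of Viterbo functoriality,
\textit{Geom. Topol.} \textbf{14} (2010), 627--718.

\bibitem{acu}
\textsc{B. Acu},
The Weinstein conjecture for iterated planar contact structures,
arXiv:1710.07724.

\bibitem{acmo22}
\textsc{B. Acu and A. Moreno},
Planarity in higher-dimensional contact manifolds,
\textit{Int. Math. Res. Not. IMRN} (2022).

\bibitem{bns}
\textsc{J. Baldwin, Y. Ni and S. Sivek},
Floer homology and right-veering monodromy,
arXiv:2204.04093.

\bibitem{behwz03}
\textsc{F. Bourgeois, Ya. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder},
Compactness results in symplectic field theory,
\textit{Geom. Topol.} \textbf{7} (2003), 799--888.

\bibitem{cht24}
\textsc{V. Colin, K. Honda and Y. Tian},
Applications of higher-dimensional Heegaard Floer homology to contact topology,
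\textit{J. Topol.} \textbf{17} (2024).

\bibitem{dami12}
\textsc{M. Damian},
Floer homology on the universal cover, Audin's conjecture and other
constraints on Lagrangian submanifolds,
\textit{Comment. Math. Helv.} \textbf{87} (2012), 433--462.

\bibitem{dgz14}
\textsc{M. D\"orner, H. Geiges and K. Zehmisch},
Open books and the Weinstein conjecture,
\textit{Q. J. Math.} \textbf{65} (2014), 869--885.

\bibitem{egh00}
\textsc{Ya. Eliashberg, A. Givental and H. Hofer},
Introduction to symplectic field theory,
\textit{Geom. Funct. Anal.}, Special Volume (2000), Part II, 560--673.

\bibitem{geig08}
\textsc{H. Geiges},
\textit{An Introduction to Contact Topology},
Cambridge University Press, 2008.

\bibitem{giro02}
\textsc{E. Giroux},
G\'eom\'etrie de contact: de la dimension trois vers les dimensions
sup\'erieures, in: \textit{Proceedings of the International Congress of
Mathematicians} (Beijing, 2002), Vol.~II, 405--414.

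\bibitem{grsh79}
\textsc{R. E. Greene and K. Shiohama},
Diffeomorphisms and volume-preserving embeddings of noncompact manifolds,
\textit{Trans. Amer. Math. Soc.} \textbf{255} (1979), 403--414.

\bibitem{hofe93}
\textsc{H. Hofer},
Pseudoholomorphic curves in symplectizations with applications to the
Weinstein conjecture in dimension three,
\textit{Invent. Math.} \textbf{114} (1993), 515--563.

\bibitem{kluk18}
\textsc{M. Klukas},
Open books and exact symplectic cobordisms,
\textit{Internat. J. Math.} \textbf{29} (2018).

\bibitem{mcle19}
\textsc{M. McLean},
Floer cohomology, multiplicity and the log canonical threshold,
\textit{Geom. Topol.} \textbf{23} (2019), 957--1056.

\bibitem{mozh}
\textsc{A. Moreno and Z. Zhou},
A landscape of contact manifolds via rational SFT,
arXiv:2012.04182.

\bibitem{pss96}
\textsc{S. Piunikhin, D. Salamon and M. Schwarz},
Symplectic Floer--Donaldson theory and quantum cohomology,
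in: \textit{Contact and Symplectic Geometry} (Cambridge, 1994),
Cambridge University Press, 1996, 171--200.

\bibitem{saze92}
\textsc{D. Salamon and E. Zehnder},
Morse theory for periodic solutions of Hamiltonian systems and the Maslov index,
\textit{Comm. Pure Appl. Math.} \textbf{45} (1992), 1303--1360.

\bibitem{seid01}
\textsc{P. Seidel},
More about vanishing cycles and mutation,
in: \textit{Symplectic Geometry and Mirror Symmetry} (Seoul, 2000),
World Scientific, 2001, 429--465.

\bibitem{seid08}
\textsc{P. Seidel},
\textit{Fukaya Categories and Picard--Lefschetz Theory},
European Mathematical Society, 2008.

\bibitem{taub07}
\textsc{C. H. Taubes},
The Seiberg--Witten equations and the Weinstein conjecture,
\textit{Geom. Topol.} \textbf{11} (2007), 2117--2202.

\bibitem{ulja17}
\textsc{I. Uljarevi\'c},
Floer homology of automorphisms of Liouville domains,
\textit{J. Symplectic Geom.} \textbf{15} (2017), 861--903.

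\bibitem{ushe09}
\textsc{M. Usher},
Floer homology in disk bundles and symplectically twisted geodesic flows,
\textit{J. Mod. Dyn.} \textbf{3} (2009), 61--101.

\bibitem{wein79}
\textsc{A. Weinstein},
On the hypotheses of Rabinowitz' periodic orbit theorems,
\textit{J. Differential Equations} \textbf{33} (1979), 353--358.

\end{thebibliography}

\end{document}
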